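\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathbb B}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The fractional Yamabe problem on the boundary\\ of a K\"ahler--Einstein manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the fractional CR Yamabe problem, for every $\gamma\in(0,1)$ and in every dimension, on the boundary of a strictly pseudoconvex domain with its Cheng--Yau metric. Only the usual spectral condition is assumed. The Yamabe constant is attained by a smooth contact form, and it is strictly below that of the sphere unless the domain is the ball. The proof rests on a sharp comparison theorem between complex hyperbolic space and K\"ahler manifolds with a lower Ricci bound, in which level sets of the Green function take the place of geodesic spheres.
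\end{abstract}

\section{Introduction and statement of results}

Let $\overline X$ be a compact connected complex manifold of complex dimension $m\ge2$, with interior $X$ and smooth strictly pseudoconvex boundary $M$. Fix a smooth defining function $\rho$, positive in $X$, and let $d^c=\frac i2(\bar\p-\p)$. Then $\theta=-d^c\rho$ restricts to a contact form on $M$, with volume element $dv_\theta=\theta\wedge d\theta^{m-1}/(m-1)!$. Changing $\rho$ multiplies $\theta$ by a positive function.

Denote by $\A$ the algebra of functions in $C^\infty(X)$ that are bounded and remain so after applying any number of smooth vector fields tangent to $M$. We call a K\"ahler metric $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ on $X$ \emph{asymptotically complex hyperbolic} (ACH) if $\omega+dd^c\log\rho$ has coefficients in $\A$ with respect to smooth frames on $\overline X$. Our conventions are
$$\Delta=g^{j\bar k}\p_j\p_{\bar k},\qquad |\p u|^2=g^{j\bar k}u_ju_{\bar k},\qquad dV=\omega^m/m!,\qquad Ric=-dd^c\log\det g.$$
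The model is the unit ball $\B\subset\mathbb C^m$ with $\rho=1-|z|^2$ and $\omega=-dd^c\log\rho$, for which $Ric=-(m+1)\omega$. Every smooth bounded strictly pseudoconvex domain in $\mathbb C^m$ carries a complete metric $\omega=-dd^c\log\hat\rho$ with $Ric=-(m+1)\omega$, by Cheng and Yau \cite{CY80}. Lee and Melrose \cite{LM} showed that $\hat\rho\sim\rho\sum_{j\ge0}\eta_j(\rho^{m+1}\log\rho)^j$ with $\eta_j\in C^\infty(\overline X)$ and $\eta_0>0$. Hence this metric is ACH.

Throughout the paper $\gamma\in(0,1)$, and
$$s=\frac{m+\gamma}2,\qquad \sigma=\frac{m-\gamma}{2},\qquad \mu=s\sigma,\qquad 2^*=\frac m\sigma .$$
The CR fractional Laplacian $P_\gamma^\theta$ is the scattering operator of the equation $(\Delta+\mu)u=0$; see \cite{EMM,HPT,GS}. As in the real case \cite{GW}, we impose on the bottom of the spectrum the condition
\begin{equation}\label{spec}
\lambda_1(-\Delta)>\mu=\frac{m^2-\gamma^2}4 .
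\end{equation}
We use the description of $P_\gamma^\theta$ by an extension problem (cf. \cite{FGMT,FW}). Put $d\nu=\rho^{2\sigma}dV$ and $E=-\rho^{-\sigma}(\Delta+\mu)\rho^\sigma$. Let $W$ be the space of real $U\in H^1_{loc}(X)$ for which the following norm is finite, and let $\E$ be the energy:
$$\|U\|_W^2=\int_X(|\p U|^2+\rho U^2)\,d\nu,\qquad \E(U)=\int_X(|\p U|^2+EU^2)\,d\nu .$$
Functions in $W$ have traces on $M$. Each $f\in C^\infty(M)$ has a unique extension $U_f\in W$ of least energy (Lemma \ref{space}), and $u=\rho^\sigma U_f$ solves $(\Delta+\mu)u=0$. The operator is given by
$$\int_M(P^\theta_\gamma f)V\,dv_\theta=d_\gamma\,\E(U_f,V)\quad\text{for all }V\in W,\qquad d_\gamma=\frac{\Gamma(\gamma)}{\Gamma(1-\gamma)},$$
which is the weak form of $P^\theta_\gamma f=-d_\gamma\lim_{\rho\to0}\rho^{1-\gamma}\p_\rho U_f$. If $\hat\theta=f^{1/\sigma}\theta$ with $f>0$, then $P_\gamma^{\hat\theta}\phi=f^{1-2^*}P_\gamma^\theta(f\phi)$. So the fractional curvature $Q_\gamma^{\hat\theta}=P_\gamma^{\hat\theta}1$ is a constant $c$ exactly when
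\begin{equation}\label{yamabe}
P_\gamma^\theta f=c\,f^{2^*-1}.
\end{equation}
The \emph{fractional CR Yamabe problem} asks for such a contact form that realizes
$$\Lambda_\gamma(M)=\inf_{0<f\in C^\infty(M)}\frac{\int_MfP_\gamma^\theta f\,dv_\theta}{\|f\|_{L^{2^*}(M)}^2}.$$
Here the dependence on $\omega$ is understood. For $X=\B$, Frank and Lieb \cite{FL} proved that constants are minimizers, so that
\begin{equation}\label{sphere}
\Lambda_\gamma(\mathbb S^{2m-1})=\frac{\Gamma(s)^2}{\Gamma(\sigma)^2}\,(mc_m)^{\gamma/m},\qquad c_m=\frac{(2\pi)^m}{m!},\qquad mc_m=\int_{\mathbb S^{2m-1}}dv_\theta .
\end{equation}

For real asymptotically hyperbolic manifolds the problem was posed by Gonz\'alez and Qing \cite{GQ}. They reduced it to the strict inequality between the Yamabe constants of the boundary and of the sphere. Gonz\'alez and Wang \cite{GW} obtained that inequality at umbilic points from a local expansion involving the Weyl tensor. Kim, Musso and Wei \cite{KMW} covered further cases, some of them conditionally on a positive mass theorem; see also \cite{ADW}. Mayer and Ndiaye \cite{MN} found solutions on locally flat boundaries by the barycenter method. A global argument is due to Wang and Zhou \cite{WZ}. For Poincar\'e--Einstein manifolds with boundary of nonnegative Yamabe type, they bounded the ratio of the two constants by a power of the Bishop--Gromov volume ratio, which is less than one except on hyperbolic space.

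Much less is known in the complex case. The classical CR Yamabe problem, $\gamma=1$, was solved in \cite{JL,Ga,GY}. Even there minimizers are delicate: they are related to a CR mass \cite{CMY1}, and they fail to exist on some Rossi spheres \cite{CMY2}. For fractional orders, Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT} developed the extension problem and its sharp trace inequality. F.~Wang \cite{FW} studied positivity of $P_\gamma^\theta$, and Palais--Smale sequences were analyzed in \cite{GMM}. We know of no existence theorem for \eqref{yamabe} on general domains. The method of \cite{WZ} does not carry over, because Bishop--Gromov is not sharp on $\B$. The sharp Laplacian comparison of Li and Wang \cite{LW} needs a bound on the bisectional curvature, and it is false under a Ricci bound \cite{Liu}.

Our main result solves the problem with no condition on the dimension or on the curvature of $M$.

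\begin{Theorem}\label{main}
Let $m\ge2$ and $\gamma\in(0,1)$. Let $\omega$ be an ACH K\"ahler metric on $X$ satisfying \eqref{spec} and $Ric\ge-(m+1)\omega$. Then
$$\Lambda_\gamma(M)\le\Lambda_\gamma(\mathbb S^{2m-1}),$$
with strict inequality unless $(X,\omega)$ is holomorphically isometric to $\B$. In all cases $\Lambda_\gamma(M)$ is attained by a smooth positive function. In particular, $M$ carries a contact form $\hat\theta=f^{1/\sigma}\theta$ with constant curvature $Q_\gamma^{\hat\theta}$.
\end{Theorem}

\begin{Remark}
The theorem applies to the Cheng--Yau metric of every smooth bounded strictly pseudoconvex domain for which \eqref{spec} holds. If $\lambda_1<\mu$, then $\E$ is unbounded below on functions with a given trace, so a condition of this kind is inherent in the variational problem. It holds for all $\gamma$ when $-\hat\rho$ is plurisubharmonic, since then $-\Delta\hat\rho^{m/2}\ge\frac{m^2}4\hat\rho^{m/2}$ (cf. \cite{LT}). We do not treat $\gamma>1$ or fillings that are not K\"ahler.
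\end{Remark}

The geometric input is the following comparison theorem, which needs no asymptotic structure. Green functions are normalized by $-\Delta G=\delta_o$, and $G_\B$ is the one of $\B$ with pole at the origin.

\begin{Theorem}\label{comparison}
Let $(X,\omega)$ be a complete noncompact K\"ahler manifold of dimension $m\ge2$ with $Ric\ge-(m+1)\omega$. Assume that it has a positive Green function $G$ that tends to zero at infinity. Then for all $0<a<b<\infty$,
$$\int_{\{a<G<b\}}|\p G|^4\,dV\le\int_{\{a<G_\B<b\}}|\p G_\B|^4\,dV,\qquad \Vol\{a<G<b\}\ge\Vol\{a<G_\B<b\}.$$
If the two volumes agree for one pair $a<b$, then $X$ is holomorphically isometric to $\B$.
\end{Theorem}

\begin{Remark}
Composing a function with $G$ or with $G_\B$ gives the same Dirichlet integral, by \eqref{flux} below. Therefore Theorem \ref{comparison} implies the Cheng-type inequality $\lambda_1(\{G>a\})\le\lambda_1(\{G_\B>a\})$ for Dirichlet eigenvalues. Letting $a\to0$ recovers, for these manifolds, Munteanu's bound $\lambda_1(-\Delta)\le m^2/4$ \cite{Mu}.
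\end{Remark}

To prove Theorem \ref{main} we transplant the extremal of the ball along the level sets of $G$. This device is Hersch's harmonic transplantation \cite{He}. It preserves the gradient term of the energy, and Theorem \ref{comparison} shows that it can only lower the term $-\mu\int u^2$. Theorem \ref{comparison} is in the spirit of Colding's formulas \cite{Co} for nonnegative Ricci curvature. From Munteanu \cite{Mu} we take the idea of integrating by parts the $(2,0)$ and $(1,1)$ parts of the Hessian separately. The new point is that the two parts can be weighted so that the resulting identity is exact on $\B$ at every level of $G$. The weights solve a third order equation, and this equation factors in a way that makes them positive.

\section{The metric and the energy near the boundary}

In this section $\omega$ is any ACH K\"ahler metric. Let $T$ be the Reeb field of $\theta$, and let $Z_1,\dots,Z_{m-1}$ be a local frame of $T^{1,0}M$ that is unitary for the Levi form.

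\begin{Lemma}\label{collar}
There is a collar $M\times[0,\delta_0)$, with second coordinate $\rho$, on which
\begin{equation}\label{asym}
|\p\log\rho|^2\in1+\rho\A,\quad \Delta\log\rho\in-m+\rho\A,\quad E\in\rho\A,\quad dV\in(1+\rho\A)\rho^{-m-1}d\rho\,dv_\theta .
\end{equation}
Moreover, $|\p U|^2$ is a quadratic form, with matrix in $I+\rho^{1/2}\A$, in the derivatives of $U$ along
\begin{equation}\label{frame}
\rho\p_\rho,\qquad \tfrac12\rho T,\qquad \rho^{1/2}\re Z_\alpha,\qquad\rho^{1/2}\im Z_\alpha .
\end{equation}
\end{Lemma}

\begin{proof}
Choose a smooth $(1,0)$ field $Z_0$ near $M$ with $Z_0\rho=1$. Extend the $Z_\alpha$ to $(1,0)$ fields $\tilde Z_\alpha$ with $\tilde Z_\alpha\rho=0$. We have $g_{j\bar k}\in\rho^{-2}\rho_j\rho_{\bar k}-\rho^{-1}\rho_{j\bar k}+\A$. Hence, in the frame $\rho Z_0,\rho^{1/2}\tilde Z_\alpha$, the metric and its inverse have the block form
$$\begin{pmatrix}1+\rho\A&\rho^{1/2}\A\\ \rho^{1/2}\A&I+\rho\A\end{pmatrix},$$
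and $\omega+dd^c\log\rho$ has entries in $\rho\A$. This gives \eqref{asym}, because
$$E=-\sigma\Delta\log\rho-\sigma^2|\p\log\rho|^2-\mu,\qquad \mu=\sigma m-\sigma^2.$$
Define the collar by the flow of $\re Z_0$. The field $\im Z_0$ is tangent to the level sets of $\rho$, and $\theta(\im Z_0)=\frac12$. So $\im Z_0-\frac12T$ lies in $\ker\theta$ along $M$. Also, $\tilde Z_\alpha-Z_\alpha$ is $\rho$ times a smooth field tangent to the level sets. Thus the real and imaginary parts of $\rho Z_0,\rho^{1/2}\tilde Z_\alpha$ are obtained from \eqref{frame} by a matrix in $I+\rho^{1/2}\A$.
\end{proof}

In particular, on the collar $\|U\|_W^2$ is comparable to
$$\int\Big(\rho^{1-\gamma}\big(|\p_\rho U|^2+|TU|^2\big)+\rho^{-\gamma}\Big(\sum_\alpha|Z_\alpha U|^2+U^2\Big)\Big)d\rho\,dv_\theta .$$
For $u=\rho^\sigma U$, expanding the square gives the pointwise identity
\begin{equation}\label{ground}
(|\p U|^2+EU^2)\rho^{2\sigma}=|\p u|^2-\mu u^2-\sigma\re\big(u^2(\log\rho)_j\big)_{,\bar j}.
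\end{equation}
Here and below, indices refer to a unitary frame, repeated indices are summed, and commas denote covariant derivatives.

\begin{Lemma}\label{space}
\begin{enumerate}
\item[(i)] Each $U\in W$ has a trace $f=\lim_{\rho\to0}U(\cdot,\rho)$, almost everywhere and in $L^2(M)$. The trace map is bounded from $W$ to $H^{\gamma/2}(M)$. For each $\epsilon>0$ there are $C$ and a compact set $K\subset X$ such that
\begin{equation}\label{interp}
\|f\|_{L^2(M)}^2+\int_X\rho U^2d\nu\le\epsilon\|U\|_W^2+C\int_KU^2dV .
\end{equation}
Consequently the left side is continuous under weak convergence in $W$.
\item[(ii)] If $\delta$ is small, then $\E(U)\ge c\|U\|_W^2$ for all $U\in W$ vanishing on $\{\rho\ge\delta\}$.
\item[(iii)] If \eqref{spec} holds, there are $C_0,c>0$ with $\E(U)+C_0\|f\|^2_{L^2(M)}\ge c\|U\|_W^2$ for all $U\in W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For almost every $p\in M$ and $0<\rho_1<\rho_2$,
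\begin{equation}\label{holder}
|U(p,\rho_1)-U(p,\rho_2)|^2\le\frac{\rho_2^\gamma}\gamma\int_0^{\rho_2}\rho^{1-\gamma}|\p_\rho U|^2d\rho .
\end{equation}
This yields the existence of the trace and (ii). Averaging over $\rho_2$ in a small interval gives \eqref{interp}, and weak continuity follows from Rellich's theorem on $K$. The bound in $H^{\gamma/2}$ is the classical trace theorem for $H^1$ with weight $\rho^{1-\gamma}$.

If $f=0$, then \eqref{holder} shows that cutting off $U$ at $\rho\sim\epsilon$ gives a family converging to $U$ in $W$. By \eqref{ground}, we get $\E(U)\ge(\lambda_1-\mu)\int U^2d\nu$ for such $U$. Suppose now that $\|U_k\|_W=1$ and $\E(U_k)+k\|f_k\|_{L^2}^2\le1/k$. A weak limit $U$ has trace zero and $\E(U)\le0$, so $U=0$. Then (i) gives $\E(U_k)\to1$ along a subsequence, a contradiction. This proves (iii).
\end{proof}

\begin{Lemma}\label{green}
For each $o\in X$ there is a Green function $G$ with pole $o$ such that $C^{-1}\rho^m\le G\le C\rho^m$ near $M$.
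\end{Lemma}

\begin{proof}
By \eqref{asym}, $\Delta\rho^\beta=(\beta(\beta-m)+O(\rho))\rho^\beta$. So near $M$ the function $\rho^m-\rho^{m+1/2}$ is positive and superharmonic, and $\rho^m+\rho^{m+1/2}$ is subharmonic. The first shows that $X$ is nonparabolic and bounds the minimal Green function from above. The second then bounds it from below, by the maximum principle.
\end{proof}

\section{Some technical lemmas on the ball}

For $t>0$ we set
$$\kappa(t)=1-e^{-t},\quad \V_0(t)=c_m(e^t-1)^m,\quad J(t)=m\V_0(t)=\kappa(t)\V_0'(t),\quad \mathcal G(t)=\int_t^\infty\frac{d\tau}{J(\tau)} .$$
On $\B$, the potential $\vp_\B=-\log(1-|z|^2)$ satisfies
$$\Delta\vp_\B=m,\qquad |\p\vp_\B|^2=\kappa(\vp_\B),\qquad\Vol\{\vp_\B<t\}=\V_0(t),\qquad G_\B=\mathcal G(\vp_\B).$$
We abbreviate $\Lambda_0=\Lambda_\gamma(\mathbb S^{2m-1})$.

\begin{Lemma}\label{ball}
On $\B$, every $U\in W$ with trace $f$ satisfies $d_\gamma\E(U)\ge\Lambda_0\|f\|_{L^{2^*}}^2$. Equality holds for a function $U_0=\rho^{-\sigma}F(\vp_\B)$ with trace $1$. Here $F\in C^\infty[0,\infty)$, $F>0$, $F'<0$ on $(0,\infty)$, and
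$$e^{\sigma t}F(t)\to1,\qquad F'(t)/F(t)\to-\sigma\qquad\text{as }t\to\infty.$$
\end{Lemma}

\begin{proof}
On the ball $E=\sigma^2\rho>0$. Let $Y$ be a harmonic polynomial of bidegree $(j,k)$. Separation of variables shows that $\rho^\sigma U$ solves $(\Delta+\mu)u=0$ for
$$U={}_2F_1(\sigma+j,\sigma+k;m+j+k;|z|^2)\,Y(z).$$
By Gauss' connection formula, the hypergeometric factor is a constant multiple of
$$1+\frac{\Gamma(-\gamma)}{\Gamma(\gamma)}\lambda_{jk}\,\rho^\gamma+O(\rho),\qquad\lambda_{jk}=\frac{\Gamma(s+j)\Gamma(s+k)}{\Gamma(\sigma+j)\Gamma(\sigma+k)},$$
and the expansion may be differentiated. Integration by parts gives $P_\gamma^\theta Y=\lambda_{jk}Y$. For arbitrary $U\in W$, Bessel's inequality for the positive form $\E$ then gives $d_\gamma\E(U)\ge\sum\lambda_{jk}\|f_{jk}\|^2_{L^2}$, where $f_{jk}$ are the bidegree components of $f$. The sharp inequality of Frank and Lieb \cite{FL}, in its Sobolev form, states that this sum is at least $\lambda_{00}(mc_m)^{\gamma/m}\|f\|_{L^{2^*}}^2$. This is the first claim.

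Equality holds for the extension $U_0$ of the constant $1$, which is the case $j=k=0$. The limits follow from the expansion above. Finally, $\kappa F''+mF'+\mu F=0$, so $(JF')'<0$ and hence $F'<0$.
\end{proof}

The constant $\Lambda_0$ governs concentration on every ACH manifold, as in Aubin's inequality.

\begin{Lemma}\label{aubin}
Let $\omega$ be ACH. For each $\epsilon>0$ there is $C$ such that every $U\in W$ with trace $f$ satisfies
$$(\Lambda_0-\epsilon)\|f\|_{L^{2^*}(M)}^2\le d_\gamma\int_X|\p U|^2d\nu+C\int_X\rho U^2d\nu .$$
\end{Lemma}

\begin{proof}
Let $p\in M$. By Darboux's theorem, a neighborhood of $p$ is mapped into $\mathbb S^{2m-1}$ by a diffeomorphism that preserves the contact forms. Composing with a linear symplectic map in Darboux coordinates, we arrange that it preserves the Levi forms at $p$. Extend it to the collars by keeping $\rho$ fixed. It preserves $\rho$, $T$ and $dv_\theta$. By Lemma \ref{collar}, on a small neighborhood of $p$ in $\overline X$ it changes $|\p U|^2$ and $d\nu$ by factors arbitrarily close to $1$. So Lemma \ref{ball} proves the claim for $U$ supported in that neighborhood.

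Now choose $\zeta_l\in C^\infty(\overline X)$ with $\sum\zeta_l^2=1$, each supported in such a neighborhood or away from $M$. Then
$$\|f\|_{L^{2^*}}^2\le\sum\|\zeta_lf\|_{L^{2^*}}^2,\qquad\sum|\p(\zeta_lU)|^2=|\p U|^2+U^2\sum|\p\zeta_l|^2,$$
and $|\p\zeta_l|^2=O(\rho)$.
\end{proof}

The last lemma supplies the weights for the proof of Theorem \ref{comparison}.

\begin{Lemma}\label{weights}
Let $\chi\in C_c^\infty(0,\infty)$ be nonnegative and not identically zero. There are smooth functions $w_1>0$, $w_2>0$ and $w_3$ on $(0,\infty)$ such that
\begin{align}
&\kappa(w_1'-w_1)=\kappa(w_2'+w_1)=-\big(mw_1+(m-1)w_2+w_3\big),\label{w1}\\
&(m+1)\kappa w_1+mw_3+\kappa w_3'=\chi,\label{w2}
\end{align}
with $w_l=O(t^{-m})$ as $t\to0$ and $w_l=O(e^{-2mt})$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
For any function $r(t)$, the choice
$$w_1=-\tfrac12r',\qquad w_2=r-\tfrac12r',\qquad w_3=\tfrac\kappa2(r''-r')+(m-\tfrac12)r'-(m-1)r$$
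satisfies \eqref{w1}. Use the variable $\xi=e^t-1$ and the operator $D=\xi\frac d{d\xi}=\kappa\frac d{dt}$. Then $r'=(1+\xi^{-1})Dr$ and $\kappa(r''-r')=(1+\xi^{-1})D(D-1)r$, so that
$$2w_3=(1+\xi^{-1})D(D+2m-2)r-(2m-2)r .$$
Twice the left side of \eqref{w2} equals $(D+m)(2w_3)-(m+1)Dr$. We have $(D+m)\xi^{-1}=\xi^{-1}(D+m-1)$ and
$$(D+m)\big(D(D+2m-2)-(2m-2)\big)-(m+1)D=(D-1)(D+2m)(D+m-1).$$
Hence \eqref{w2} is equivalent to $\mathcal M(D+m-1)r=2\chi$, where
\begin{align*}
\mathcal Mh&=(D-1)(D+2m)h+\xi^{-1}D(D+2m-2)h\\
&=\xi^{2-2m}\big(\xi^{2m-1}(1+\xi)h_\xi\big)_\xi-2mh .
\end{align*}
The equation $\mathcal Mh=0$ has the positive solutions
$$h_1=2m\xi+2m-1,\qquad h_2=h_1\int_\xi^\infty\frac{d\tau}{h_1(\tau)^2\tau^{2m-1}(1+\tau)} .$$
Regarding $\chi$ as a function of $\xi$, define
$$h=2h_2\int_0^\xi h_1\chi\,\tau^{2m-2}d\tau+2h_1\int_\xi^\infty h_2\chi\,\tau^{2m-2}d\tau,\qquad r=\xi^{1-m}\int_\xi^\infty\tau^{m-2}h\,d\tau .$$
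Then $\mathcal Mh=-2\chi$ and $(D+m-1)r=-h$, so \eqref{w2} holds. Both $h$ and $r$ are positive, and $Dr=-h-(m-1)r<0$. Thus $w_1,w_2>0$.

The function $h$ is a multiple of $h_1$ near $0$ and of $h_2$ near infinity. So for each $k$ we have $D^kr=O(\xi^{1-m})$ at $0$ and $D^kr=O(\xi^{-2m})$ at infinity. The bounds on $w_l$ follow.
\end{proof}

\section{Proof of Theorem \ref{comparison}}

Let $o$ be the pole. Define $\vp$ by $G=\mathcal G(\vp)$ and $\vp(o)=0$. This function is proper, and it is smooth and positive away from $o$. Test the equation $-\Delta G=\delta_o$ against $\int_\vp^\infty\chi J\,dt$. This gives
\begin{equation}\label{flux}
\int_X\chi(\vp)|\p\vp|^2dV=\int_0^\infty\chi J\,dt
\end{equation}
for $\chi\in C_c^\infty(0,\infty)$, and hence for all Borel $\chi\ge0$.

From now on $\kappa$, $\chi$ and $w_l$ are evaluated at $\vp$. Define $y$ on $X\setminus\{o\}$ by $|\p\vp|^2=\kappa(1+y)$. Since $\mathcal G''=-m\mathcal G'/\kappa$, the harmonicity of $G$ reads $\Delta\vp=m(1+y)$. Put
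$$A_{ij}=\vp_{,ij}+\vp_i\vp_j,\qquad B_{i\bar j}=\vp_{,i\bar j}-(1+y)\delta_{ij},\qquad \mathcal R_{i\bar j}=Ric_{i\bar j}+(m+1)\delta_{ij}\ge0 .$$
The tensor $B$ is trace free. On the ball, $y$, $A$, $B$ and $\mathcal R$ all vanish.

\medskip\noindent{\bf Step 1: A divergence identity.}
Let
$$a_i=A_{ij}\vp_{\bar j},\quad b_i=B_{i\bar j}\vp_j,\quad \alpha=a_i\vp_{\bar i},\quad\beta=b_i\vp_{\bar i},\quad\eta=y_i\vp_{\bar i}.$$
Differentiating $|\p\vp|^2=\kappa(1+y)$ gives
$$a_i+b_i+(1-\kappa)(1+y)\vp_i=\kappa y_i+(1-\kappa)(1+y)\vp_i .$$
Therefore
\begin{equation}\label{dy}
\kappa y_i=a_i+b_i,\qquad\kappa\eta=\alpha+\beta .
\end{equation}
On a K\"ahler manifold, $\vp_{,ij\bar i}=(\Delta\vp)_j+Ric_{j\bar k}\vp_k$ and $\vp_{,i\bar j\bar i}=(\Delta\vp)_{\bar j}$. Hence
$$A_{ij,\bar i}=my_j+b_j+(m+1)y\vp_j+\mathcal R_{j\bar k}\vp_k,\qquad B_{i\bar j,\bar i}=(m-1)y_{\bar j}.$$
It follows that
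\begin{align*}
a_{i,\bar i}&=|A|^2+\mathcal R_{j\bar k}\vp_k\vp_{\bar j}-\alpha+\beta+m\eta+(m+1)\kappa\,y(1+y),\\
b_{i,\bar i}&=|B|^2+(m-1)\bar\eta,\\
(y\vp_i)_{,\bar i}&=\bar\eta+m\,y(1+y).
\end{align*}
Take $\chi$ and $w_l$ as in Lemma \ref{weights}, and set $S_i=w_1a_i+w_2b_i+w_3y\vp_i$. In $\re S_{i,\bar i}$, the terms containing $\alpha$, $\beta$ or $\eta$ are the real part of
$$(w_1'-w_1)\alpha+(w_2'+w_1)\beta+\big(mw_1+(m-1)w_2+w_3\big)\eta .$$
This vanishes by \eqref{w1} and \eqref{dy}. The coefficient of $y(1+y)$ is the left side of \eqref{w2}. We have proved
\begin{equation}\label{identity}
\re S_{i,\bar i}=w_1\big(|A|^2+\mathcal R_{j\bar k}\vp_k\vp_{\bar j}\big)+w_2|B|^2+\chi\,y(1+y).
\end{equation}

\medskip\noindent{\bf Step 2: Integration.}
Let $\zeta(t)$ be a cutoff that equals $1$ on $[2\epsilon,L]$ and vanishes outside $[\epsilon,L+1]$. We take $|\zeta'|\le C/\epsilon$ on $[\epsilon,2\epsilon]$ and $|\zeta'|\le C$ on $[L,L+1]$. Multiply \eqref{identity} by $\zeta(\vp)^2$ and integrate. The left side is then at most
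\begin{equation}\label{error}
2\int_X|\zeta\zeta'|\,\big(w_1|A|+w_2|B|+|w_3y|\big)|\p\vp|^2dV .
\end{equation}

Take holomorphic coordinates centered at $o$ with $g_{i\bar j}(o)=\delta_{ij}$. The functions $G$ and $G_\B$ have the same leading singularity. By elliptic estimates, $\lambda^{-2}\vp(\lambda z)\to|z|^2$ in $C^2_{loc}(\mathbb C^m\setminus\{0\})$ as $\lambda\to0$. Thus $y$, $A$ and $B$ tend to zero at $o$. By \eqref{flux}, the part of \eqref{error} over $\{\epsilon<\vp<2\epsilon\}$ is $o(1)\,\epsilon^{-1}\epsilon^{-m}\epsilon^{m+1}=o(1)$.

Outside a neighborhood of $o$, the gradient estimate of Cheng and Yau \cite{CY75} bounds $|\p\log G|$. Since $\mathcal G'/\mathcal G\to-m$, both $|\p\vp|$ and $y$ are bounded there. By Cauchy's inequality, the part of \eqref{error} over $\{L<\vp<L+1\}$ is at most
$$\frac12\int_X\zeta^2\big(w_1|A|^2+w_2|B|^2\big)dV+Ce^{-2mL}\int_{\{L<\vp<L+1\}}|\p\vp|^2dV.$$
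The last term is $O(e^{-mL})$ by \eqref{flux}. Letting $\epsilon\to0$ and $L\to\infty$, and using $\mathcal R\ge0$, we obtain
\begin{equation}\label{key}
\int_X\chi\,y\,dV\le\int_X\chi\,y(1+y)\,dV\le-\frac12\int_X\big(w_1|A|^2+w_2|B|^2\big)dV\le0 .
\end{equation}
By \eqref{flux}, $\int_X\chi(1+y)\,dV=\int_0^\infty\chi\V_0'\,dt$. So \eqref{key} gives
$$\int_X\chi(1+y)^2dV\le\int_0^\infty\chi\V_0'\,dt\le\int_X\chi\,dV$$
for every nonnegative $\chi\in C_c^\infty(0,\infty)$. Since $|\p G|^2=\mathcal G'(\vp)^2\kappa(1+y)$, these are the two inequalities of the theorem.

\medskip\noindent{\bf Step 3: Rigidity.}
Suppose that the volumes agree for some $a<b$. Then $\int\chi y\,dV=0$ for every $\chi$ supported in the corresponding interval. As $w_1$ and $w_2$ are positive everywhere, \eqref{key} gives $A=B=0$ on $X\setminus\{o\}$. By \eqref{dy}, $y$ is constant, and its limit at $o$ is zero.

We use the Riemannian metric $\omega(\cdot,I\cdot)$, where $I$ is the complex structure; for it $|\nabla u|^2=2|\p u|^2$. Define $d\ge0$ by $\vp=2\log\cosh(d/\sqrt2)$. Then $|\nabla d|=1$ away from $o$, and $d$ is proper and vanishes only at $o$. So $d$ is the distance from $o$. It is smooth on $X\setminus\{o\}$, and therefore $\exp_o$ is a diffeomorphism.

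The equations $A=B=y=0$ express $\nabla^2d$ in terms of $d$, $\nabla d$ and $I\nabla d$ by the same formula as on $\B$. Along a geodesic from $o$, the fields $\nabla d$ and $I\nabla d$ are parallel. The normal Jacobi fields vanishing at $o$ satisfy $Y'=\nabla_Y\nabla d$, so in parallel unitary frames they coincide with those of $\B$. Hence the exponential maps define an isometry $\B\to X$. It preserves the parallel complex structures at $o$, and so it is holomorphic. \qed

\section{Proof of Theorem \ref{main}}

Let $\overline\Lambda$ be the infimum of $d_\gamma\E(U)/\|f\|_{L^{2^*}}^2$ over all $U\in W$ with trace $f\not\equiv0$. Then $\overline\Lambda\le\Lambda_\gamma(M)$, and $\overline\Lambda>-\infty$ by Lemma \ref{space}(iii).

Fix any $o\in X$. Let $G$ be the Green function of Lemma \ref{green}, and define $\vp$ as in the previous section. Then $e^{-\vp}$ is comparable to $\rho$. With $F$ from Lemma \ref{ball}, our test function is
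$$U=\rho^{-\sigma}u,\qquad u=F(\vp).$$
It is locally Lipschitz and lies between two positive constants. Set
$$\Omega_t=\{\vp<t\},\qquad\V(t)=\Vol\Omega_t,\qquad\mathcal X(t)=\V(t)-\V_0(t).$$
By \eqref{asym}, $\V(t)\le Ce^{mt}$. By Theorem \ref{comparison}, $\mathcal X\ge0$, and $\mathcal X>0$ on $(0,\infty)$ unless $X$ is holomorphically isometric to $\B$.

\medskip\noindent{\bf Step 1: The energy of the test function.}
Let $L$ be a large regular value of $\vp$, and let $\E_L$ be the energy of $U$ on $\Omega_L$. We integrate \eqref{ground} over $\Omega_L$. Since $u=F(L)$ on $\p\Omega_L$, the divergence term contributes
$$-\sigma F(L)^2\int_{\Omega_L}\Delta\log\rho\,dV=\sigma mF(L)^2\V(L)+O(e^{(\gamma-1)L}).$$
Here we used \eqref{asym} and $\int_{\Omega_L}\rho\,dV\le Ce^{(m-1)L}$. Moreover,
$$\int_{\Omega_L}|\p u|^2dV=\int_0^LF'^2J\,dt,\qquad\int_{\Omega_L}u^2dV=F(L)^2\V(L)-\int_0^L(F^2)'\V\,dt,$$
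the first by \eqref{flux}. As $\sigma m-\mu=\sigma^2$ and $\gamma<1$, we find
$$\E_L=\int_0^LF'^2J\,dt+\mu\int_0^L(F^2)'\V\,dt+\sigma^2F(L)^2\V(L)+o(1).$$
The same formula holds for $U_0$ on the ball, with $\V_0$ in place of $\V$. Let $\E_0$ be the energy of $U_0$. Subtracting, we get
\begin{equation}\label{excess}
\E_L=\E_0+z(L)-N(L)+o(1),\qquad z=\sigma^2F^2\mathcal X,\qquad N(L)=\mu\int_0^L|(F^2)'|\,\mathcal X\,dt .
\end{equation}

We claim that $z(L_k)\le\frac12N(L_k)$ along a sequence of regular values $L_k\to\infty$. This is trivial if $\mathcal X\equiv0$. Otherwise $N>0$, and $N'=(2s+o(1))z$ because $F'/F\to-\sigma$. If the claim failed, then $N'\ge(s+o(1))N$ almost everywhere for large $L$. But $N\le Ce^{\gamma L}$ and $s>\gamma$, which is a contradiction.

Since $\int_X\rho U^2d\nu<\infty$, monotone convergence and \eqref{excess} now show that $U\in W$ and
\begin{equation}\label{energy}
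\E(U)\le\E_0-\tfrac12N(\infty).
\end{equation}

\medskip\noindent{\bf Step 2: The norm of the trace.}
Let $f$ be the trace of $U$. We have $\Omega_L=\{\rho^\sigma U>F(L)\}$. Substituting $\rho=e^{-L}\tau$ in the collar, this set is given by
$$\tau^\sigma U(p,e^{-L}\tau)>e^{\sigma L}F(L).$$
Since $U$ is bounded, $\tau$ is bounded below on it. By \eqref{asym}, Lemma \ref{space}(i) and dominated convergence,
$$\lim_{L\to\infty}e^{-mL}\V(L)=\int_M\int_{f^{-1/\sigma}}^\infty\tau^{-m-1}d\tau\,dv_\theta=\frac1m\int_Mf^{2^*}dv_\theta .$$
As $\V\ge\V_0$, we conclude that $\int_Mf^{2^*}dv_\theta\ge mc_m$. By Lemma \ref{ball}, $d_\gamma\E_0=\Lambda_0(mc_m)^{2/2^*}$. Together with \eqref{energy}, this gives
\begin{equation}\label{strict}
d_\gamma\E(U)\le\Lambda_0\|f\|_{L^{2^*}}^2-\tfrac12d_\gamma N(\infty).
\end{equation}
Hence $\overline\Lambda\le\Lambda_0$, and the inequality is strict unless $X$ is holomorphically isometric to $\B$.

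\medskip\noindent{\bf Step 3: Existence of a minimizer.}
If $\overline\Lambda=\Lambda_0$, then \eqref{strict} shows that the test function itself is a minimizer. So assume $\overline\Lambda<\Lambda_0$, and take a minimizing sequence $U_k$ with $\|f_k\|_{L^{2^*}}=1$. It is bounded in $W$ by Lemma \ref{space}(iii). After passing to a subsequence, $U_k\rightharpoonup U_\infty$ in $W$ and $f_k\to f_\infty$ almost everywhere.

Put $q=\int_M|f_\infty|^{2^*}dv_\theta\le1$. By the Brezis--Lieb lemma \cite{BL}, $\int_M|f_k-f_\infty|^{2^*}dv_\theta\to1-q$. Also $\E(U_k)=\E(U_\infty)+\E(U_k-U_\infty)+o(1)$. Apply Lemmas \ref{aubin} and \ref{space}(i) to $U_k-U_\infty$ to get
$$\overline\Lambda\ge d_\gamma\E(U_\infty)+\Lambda_0(1-q)^{2/2^*}\ge\overline\Lambda\,q^{2/2^*}+\Lambda_0(1-q)^{2/2^*}.$$
For $q=0$, the second inequality uses that $\E\ge0$ on functions with trace zero. If $\overline\Lambda\ge0$, the right side is at least $\overline\Lambda q+\Lambda_0(1-q)$. If $\overline\Lambda<0$, it is at least $\overline\Lambda+\Lambda_0(1-q)$. In both cases $q=1$. Thus $U_\infty$ is a minimizer, and so is $|U_\infty|$.

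\medskip\noindent{\bf Step 4: Conclusion.}
We have found a nonnegative minimizer, which we now call $U$. Normalize its trace by $\|f\|_{L^{2^*}}=1$. Then
\begin{equation}\label{EL}
d_\gamma\E(U,V)=\overline\Lambda\int_Mf^{2^*-1}V\,dv_\theta\qquad\text{for all }V\in W.
\end{equation}
By Proposition \ref{regularity} in the Appendix, $f$ is smooth and positive. Hence $U=U_f$ and $\Lambda_\gamma(M)=\overline\Lambda$, and $f$ solves \eqref{yamabe} with $c=\Lambda_\gamma(M)$. \qed

\section{Appendix}

The Cheng--Yau metric has logarithmic terms at the boundary, so the calculus of \cite{EMM} does not apply to it directly. We give a proof of regularity that only uses Lemma \ref{collar}.

\begin{Proposition}\label{regularity}
Let $\omega$ be ACH and satisfy \eqref{spec}. If $U\in W$ is a nonnegative solution of \eqref{EL} with trace $f\not\equiv0$, then $f$ is smooth and positive.
\end{Proposition}

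\begin{proof}
In the interior, $U$ is smooth and positive, by elliptic regularity and the strong maximum principle. We proceed in three steps.

\medskip\noindent\emph{Upper bound.}
Fix $l>0$, and let $U_n=U\min(U,n)^l$, with trace $f_n$. Testing \eqref{EL} with $U\min(U,n)^{2l}$ gives
$$\|U_n\|_W^2\le C_l\Big(\int_X\rho U_n^2\,d\nu+\int_Mf^{2^*-2}f_n^2\,dv_\theta\Big).$$
Write $f^{2^*-2}$ as the sum of a bounded function and a function that is small in $L^{m/\gamma}(M)$. By Lemma \ref{aubin} and \eqref{interp}, $\|U_n\|_W^2\le C\int_KU_n^2dV$, with $C$ and the compact set $K\subset X$ independent of $n$. Letting $n\to\infty$ shows that $f\in L^r(M)$ for all $r<\infty$.

Next we use barriers. Let $\mathcal L=-\rho^{-\sigma}(\Delta+\mu)\rho^\sigma$, viewed as an operator. By \eqref{asym}, $\mathcal L\rho^\beta=(\beta(\gamma-\beta)+O(\rho))\rho^\beta$. Fix $\beta\in(\gamma,1)$ and $k_0\ge0$, and put
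$$\Theta_+=1-\rho^\beta,\qquad\Theta_-=1+k_0\rho^\gamma+\rho^\beta.$$
On a thin collar $\{\rho<\delta\}$ we have $\Theta_+\ge\frac12$ and $\mathcal L\Theta_+\ge0\ge\mathcal L\Theta_-$. For nonnegative $V\in W$ supported there, integration by parts gives
\begin{equation}\label{barrier}
\E(\Theta_+,V)\ge0,\qquad\E(\Theta_-,V)\le-\gamma k_0\int_MV\,dv_\theta .
\end{equation}
For large $k$, let $V=(U-k\Theta_+)_+$ on the collar and $V=0$ elsewhere. By \eqref{EL} and \eqref{barrier}, $\E(V)\le C\int_Mf^{2^*-1}(f-k)_+dv_\theta$. Lemmas \ref{space}(ii) and \ref{aubin} then give
$$\|(f-k)_+\|_{L^{2^*}}\le C_r\,|\{f>k\}|^{1-\frac1{2^*}-\frac1r}\qquad\text{for all large }r.$$
For large $r$ the exponent exceeds $1/2^*$. Stampacchia's iteration shows that $f$ is bounded.

\medskip\noindent\emph{Lower bound.}
Choose $k_0$ with $\gamma k_0d_\gamma=|\overline\Lambda|\sup f^{2^*-2}$, and then $\delta$ as above. Choose $\epsilon>0$ so small that $\epsilon\Theta_-<U$ on $\{\rho=\delta\}$. Let $V=(\epsilon\Theta_--U)_+$ on the collar and $V=0$ elsewhere. By \eqref{EL} and \eqref{barrier},
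$$\E(V)=\epsilon\E(\Theta_-,V)-\E(U,V)\le-\gamma k_0\int_M(\epsilon-f)_+^2\,dv_\theta\le0 .$$
So $V=0$ by Lemma \ref{space}(ii), and $f\ge\epsilon$.

\medskip\noindent\emph{Smoothness.}
The form $\mathcal B(U,V)=\E(U,V)+C_0\int_MUV\,dv_\theta$ is coercive on $W$. For $h\in L^2(M)$, let $U^h\in W$ solve $\mathcal B(U^h,V)=\int_MhV\,dv_\theta$ for all $V\in W$, and let $\mathcal Kh$ be its trace. We claim that $\mathcal K$ is bounded from $H^k(M)$ to $H^{k+\gamma/2}(M)$ for all real $k\ge0$. By interpolation it suffices to treat integers $k$.

Choose contact vector fields $Y_1,\dots,Y_n$ on $M$ that span every tangent space. Extend them to the collar independently of $\rho$, and cut them off by a function of $\rho$. For $\tau\in\mathbb R^n$ let $\Phi_\tau$ be the time one flow of $\sum\tau_iY_i$. It preserves $\rho$, and near $M$ it preserves $\ker\theta$. Hence its differential, written in the frame \eqref{frame}, has entries in $\A$, as do the $\tau$-derivatives of this matrix. By Lemma \ref{collar}, the forms
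$$\mathcal B_\tau(U,V)=\mathcal B(U\circ\Phi_\tau^{-1},V\circ\Phi_\tau^{-1})$$
are bounded on $W$ and depend smoothly on $\tau$ in norm. They are coercive for small $\tau$, and
$$\mathcal B_\tau(U^h\circ\Phi_\tau,V)=\int_MV\,\Phi_\tau^*(h\,dv_\theta).$$
If $h\in H^k(M)$, the density on the right is a $C^k$ function of $\tau$ with values in $L^2(M)$. So $\tau\mapsto U^h\circ\Phi_\tau$ is $C^k$ with values in $W$, and $\tau\mapsto(\mathcal Kh)\circ\Phi_\tau$ is $C^k$ with values in $H^{\gamma/2}(M)$. Differentiating at $\tau=0$, we see that all derivatives of $\mathcal Kh$ of order at most $k$ belong to $H^{\gamma/2}(M)$. This proves the claim.

Finally, $f=\mathcal K\big(d_\gamma^{-1}\overline\Lambda f^{2^*-1}+C_0f\big)$. Since $f$ lies between two positive constants, $f\in H^k(M)$ implies $f^{2^*-1}\in H^k(M)$. Iterating, we find that $f\in H^k(M)$ for every $k$.
\end{proof}

\end{document}
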